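\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Rigidity of Positive Convolutions for Dunkl Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dunkl heat semigroup preserves positivity, and so does Dunkl convolution with any nonnegative radial function. We prove a converse for all finite reflection groups and positive multiplicities. A positive measure whose Dunkl translates are all positive must be invariant under the group. If it has a finite first moment, it must be radial on each irreducible component of the root system. On components of rank $n\geq3$ with multiplicities greater than $1/(n-2)$, no moment is needed. This leads to a classification of the positive operators and the Markov semigroups which commute with Dunkl operators. Rank two is exceptional: there the moment condition is sharp, because the Poisson kernel has non-radial perturbations with positive translates. The main tool is a trace estimate derived from Mehler's formula for generalized Hermite polynomials.
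\end{abstract}

\section{Introduction}

Let $R$ be a root system in $\R^N$ with $\ip\alpha\alpha=2$ for all roots, and let $G$ be the group generated by the reflections $\sigma_\alpha$. Fix a positive subsystem $R_+$ and a $G$-invariant multiplicity function $k\geq0$ on $R$. The Dunkl operators \cite{D} are
\[
T_\eta f(x)=\partial_\eta f(x)+\sum_{\alpha\in R_+}k(\alpha)\ip\alpha\eta\,
\frac{f(x)-f(\sigma_\alpha x)}{\ip\alpha x},\qquad \eta\in\R^N .
\]
Roots of multiplicity zero play no role. We discard them and \emph{assume $k>0$ throughout}. Put
\[
w_k(x)=\prod_{\alpha\in R_+}|\ip\alpha x|^{2k(\alpha)},\qquad
\gamma=\sum_{\alpha\in R_+}k(\alpha),\qquad a=\gamma+N/2 .
\]
The Dunkl kernel $K$ is determined by $T_\eta K(\cdot,y)=\ip\eta yK(\cdot,y)$ and $K(0,y)=1$. The transform of a finite measure $\mu$ is $\widehat\mu(\xi)=\int K(i\xi,y)\,d\mu(y)$, and translation by $x$ is defined as multiplication of the transform by $K(ix,\cdot)$. We call a finite positive measure $\mu$ \emph{admissible} if all its translates are positive, that is,
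\begin{equation}\label{adm}
\text{for each }x,\quad K(ix,\cdot)\,\widehat\mu=\widehat{\mu_x}\quad\text{with a finite positive measure }\mu_x .
\end{equation}
Admissible measures correspond to the Dunkl multipliers which preserve positivity. Those of mass one give the $k$-invariant Markov kernels of R\"osler and Voit \cite{RV}, which take the place of random walks and L\'evy processes in Dunkl theory.

In Fourier analysis every finite positive measure is admissible. For Dunkl operators, the positivity of the heat kernel proved by R\"osler in \cite{R1} says that the measures $e^{-|x|^2/4t}w_k(x)dx$ are admissible. Her radial product formula \cite{R3} extends this to all radial measures. In the opposite direction, it is known that some measures are not admissible. This was shown in \cite{R0} for rank one, by Thangavelu and Xu \cite{TX} for symmetric groups, and by Dziuba\'nski and Hejna \cite{DH4} in general. These results do not locate the boundary of positivity. In particular, they do not decide whether $G$-invariant measures are admissible.

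The purpose of this paper is to show that the radial measures are essentially the only admissible ones. Write $\R^N=V_0\oplus V_1\oplus\dots\oplus V_r$, where $V_0=R^\perp$ and $V_1,\dots,V_r$ are spanned by the irreducible components $R_1,\dots,R_r$ of $R$. Let $x_i$ be the component of $x$ in $V_i$, and put $n_i=\dim V_i$ and $k_i=\min_{R_i}k$. Let $s_{i,t}$ be the probability measure on the sphere of radius $t$ in $V_i$ whose density is proportional to the weight function of $R_i$, with $s_{i,0}=\delta_0$. A measure is \emph{$k$-radial} if it is a mixture of the measures
\[
\delta_{x_0}\otimes s_{1,t_1}\otimes\dots\otimes s_{r,t_r},\qquad x_0\in V_0,\ t_i\geq0 .
\]
Thus $fw_k\,dx$ is $k$-radial exactly when $f$ is invariant under $O(V_1)\times\dots\times O(V_r)$. We use the following moment condition.
\begin{enumerate}
\item[(M)] For each $i\geq1$ with $n_i\geq2$ there is an $s\in[0,1]$ such that $\int|x_i|^s\,d\mu(x)<\infty$ and either $s=1$ or $s>1-(n_i-2)k_i$.
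\end{enumerate}
It holds whenever $\mu$ has a finite first moment. It imposes nothing on a component with $(n_i-2)k_i>1$.

Our main result, Theorem \ref{main}, states that \emph{every admissible measure is $G$-invariant, and a measure satisfying} (M) \emph{is admissible if and only if it is $k$-radial}. For example, if $R$ is irreducible and spans $\R^N$, then every nonnegative Schwartz function which is not radial has a translate taking negative values. This is so even if the function is $G$-invariant and arbitrarily close to a Gaussian. Theorem \ref{example} shows that in rank two the first moment cannot be replaced by any smaller one. Consequently, for $k>1$, all admissible measures are $k$-radial if and only if $R$ has no component of rank two.

The proof examines the kernel of a convolution operator near the points $(x,gx)$, where $g$ is a product of two reflections. In rank two, its leading term there has order $|x|^{-3}$. This term has poles on the walls, and the residues measure the failure of rotation invariance. On the other hand, Mehler's formula from \cite{R1} bounds the integral of the kernel over the points $(x,gx)$ with $|x|$ large. For a positive kernel this bound excludes the poles. The general case follows by passing to parabolic subgroups.

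Section 2 contains preliminaries, Section 3 the trace estimate, and Section 4 the analysis at infinity. The classification is completed in Section 5, and the non-radial examples are constructed in Section 6. We do not know whether (M) can be dropped in rank $n\geq3$ when $k$ is small. Also, the conjectured hypergroup structure on a Weyl chamber \cite{R3} concerns the $G$-averages of the translates, and our results do not decide it.

\section{Preliminaries}

General references are \cite{dJ}, \cite{R1} and \cite[Section 2]{R3}. We write $L^2=L^2(\R^N,w_k\,dx)$ and $\Omega=\{x:w_k(x)\neq0\}$. The kernel $K$ is symmetric, satisfies $K(gx,gy)=K(x,y)$ for $g\in G$ and $K(\lambda x,y)=K(x,\lambda y)$, and factorizes over the spaces $V_i$. By \cite{R2} there are probability measures $\omega_x$, supported in the convex hull of $Gx$, with
\begin{equation}\label{laplace}
K(x,z)=\int e^{\ip\zeta z}\,d\omega_x(\zeta),\qquad z\in\mathbb C^N .
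\end{equation}
The Dunkl transform $\mathcal D_kf(\xi)=\int f(x)K(-i\xi,x)w_k(x)dx$ is a homeomorphism of the Schwartz space $\mathcal S$ and a multiple of a unitary operator on $L^2$. It turns $D_\eta=-iT_\eta$ into multiplication by $\ip\eta\xi$. So the $D_\eta$ are commuting self-adjoint operators with cores $\mathcal S$ and $C_c^\infty$. We put $m(D)=\mathcal D_k^{-1}m\mathcal D_k$. The map $\mu\mapsto\widehat\mu$ is injective and obeys L\'evy's continuity theorem \cite{RV}.

For measurable, rapidly decreasing $\varphi$, the operator $\varphi(D)$ has the smooth kernel
\begin{equation}\label{kernel}
P[\varphi](x,y)=4^{-a}c_k^2\int\varphi(\xi)K(ix,\xi)K(-iy,\xi)w_k(\xi)d\xi
\end{equation}
with respect to $w_k(y)dy$. Here $c_k^{-1}=\int e^{-|x|^2}w_k(x)dx$. The heat kernel $\Gamma_t=P[e^{-t|\xi|^2}]$ has total mass one and is given by
\begin{equation}\label{heat}
\begin{split}
\Gamma_t(x,y)&=c_k(4t)^{-a}e^{-(|x|^2+|y|^2)/4t}K(x,y/2t)\\
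&=c_k(4t)^{-a}\int e^{-(|y-\zeta|^2+|x|^2-|\zeta|^2)/4t}\,d\omega_x(\zeta).
\end{split}
\end{equation}
Let $W(x,\rho)$ be the integral of $w_k$ over the ball of radius $\rho$ about $x$. From the volume estimates and Gaussian bounds in \cite{ADH} we take
\begin{equation}\label{gauss}
\begin{split}
W(x,\rho)&\asymp\rho^N\prod_{\alpha\in R_+}(|\ip\alpha x|+\rho)^{2k(\alpha)},\\
\Gamma_t(x,y)&\asymp W(x,\sqrt t)^{-1}\qquad\text{if }|x-y|\leq\sqrt t .
\end{split}
\end{equation}
With $y=x$ and $t=4^{-j}$, $j\geq0$, this gives $\int_{|\xi|\leq2^j}|K(ix,\xi)|^2w_k(\xi)d\xi\leq C4^{aj}/W(x,1)$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{basic}
|P[\varphi](x,y)|\leq C_\varphi\,\bigl(W(x,1)W(y,1)\bigr)^{-1/2}.
\end{equation}

We also need the radial product formula \cite[Theorem 4.1]{R3}, applied on $V_i$. It says that $s_{i,t}$ is admissible, with translates depending weakly continuously on $(x,t)$. The transform of $s_{i,t}$ is $j_{a_i-1}(t|\xi|)$, where $j$ is the normalized Bessel function and $a_i$ is the constant $a$ of $(V_i,R_i)$. Taking products and mixtures shows that $k$-radial measures are admissible.

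\begin{lemma}\label{multiplier}
Let $m\in L^\infty(\R^N)$. The operator $m(D)$ preserves positivity on $L^2$ if and only if $m=\widehat\mu$ a.e.\ with an admissible $\mu$. In this case the kernels $P_t=P[me^{-t|\xi|^2}]$ are nonnegative, and
\begin{equation}\label{harnack}
P_1(x,y)\leq2^ae^{|y-y'|^2/4}P_2(x,y')\qquad\text{for all }x,y,y' .
\end{equation}
\end{lemma}

\begin{proof}
If $\mu$ is admissible, the inversion formula gives $\widehat\mu(D)f(x)=\int f\,d\mu_x$ for $f\in\mathcal S$. So $\widehat\mu(D)$ preserves positivity.

Conversely, suppose that $m(D)$ preserves positivity. Then $P_t(\cdot,y)=m(D)\Gamma_t(\cdot,y)\geq0$. For $\epsilon>0$,
\[
\int P_t(x,y)e^{-\epsilon|y|^2}w_k(y)dy
=\int m(\xi)e^{-t|\xi|^2}K(ix,\xi)\Gamma_\epsilon(0,\xi)w_k(\xi)d\xi\leq\|m\|_\infty .
\]
Thus $P_t(x,y)w_k(y)dy$ is a finite positive measure, with transform $me^{-t|\xi|^2}K(ix,\cdot)$ a.e. The case $x=0$ shows that $m$ has a continuous version. L\'evy's continuity theorem then gives \eqref{adm} as $t\to0$.

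Finally, $|y'-\zeta|^2\leq2|y-\zeta|^2+2|y-y'|^2$, and $|\zeta|\leq|x|$ in \eqref{heat}. This proves \eqref{harnack} with $\Gamma$ in place of $P$. Now apply $m(D)$ in the variable $x$.
\end{proof}

We call the transform $m=\widehat\mu$ of an admissible measure a \emph{positive multiplier}. By \eqref{laplace} it is also an ordinary Fourier transform,
\begin{equation}\label{nu}
m(\xi)=\int e^{i\ip\xi\zeta}\,d\nu(\zeta),\qquad \nu=\int\omega_z\,d\mu(z).
\end{equation}
We call $\nu$ the \emph{Fourier measure} of $m$. In the next two sections $m$ is a positive multiplier, and $\nu$ and $P_t$ have the meaning just given.

\section{Mehler's formula and twisted traces}

The following computation amounts to evaluating the character of the oscillator semigroup on an element of $G$.

\begin{lemma}\label{molien}
Let $g\in G$ with $\det(1-g)\neq0$. Then the measure $d\theta(\eta)=\Gamma_1(\eta,g\eta)w_k(\eta)d\eta$ is finite, and
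\begin{equation}\label{tail}
\int\min(1,\lambda^2|\eta|^2)\,d\theta(\eta)\leq C\lambda\qquad\text{for all }\lambda\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
The normalized generalized Hermite polynomials $2^{-|\mathbf n|/2}H_{\mathbf n}$ of \cite{R1} are orthonormal for $c_ke^{-|x|^2}w_k(x)dx$. Those of degree $n$ span $e^{-\Delta_k/4}\mathcal P_n$, where $\Delta_k$ is the Dunkl Laplacian and $\mathcal P_n$ is the space of homogeneous polynomials of degree $n$. For $0<q<1$, Mehler's formula \cite[Section 3]{R1} reads
\[
\sum_{\mathbf n}\frac{H_{\mathbf n}(x)H_{\mathbf n}(y)}{2^{|\mathbf n|}}\,q^{|\mathbf n|}
=(1-q^2)^{-a}\exp\Bigl\{-\frac{q^2(|x|^2+|y|^2)}{1-q^2}\Bigr\}K\Bigl(\frac{2qx}{1-q^2},y\Bigr).
\]
Put $y=gx$ and integrate against the Gaussian measure. The series converges in $L^1$ by the Cauchy--Schwarz inequality. Since $\Delta_k$ commutes with $g$, the left side becomes Molien's series
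\[
\sum_nq^n\operatorname{tr}(g|\mathcal P_n)=\det(1-qg)^{-1}.
\]
On the right, substitute $\eta=x\sqrt{4q/(1-q^2)}$. The result is
\[
\int e^{-\epsilon|\eta|^2}d\theta(\eta)=\frac{q^a}{\det(1-qg)},\qquad\epsilon=\frac{(1-q)^2}{4q}.
\]
The right side is continuous for $q\in[0,1]$ and smooth at $q=1$, and $1-q\leq2\sqrt\epsilon$. So $\theta$ is finite and $\int(1-e^{-\epsilon|\eta|^2})d\theta\leq C\sqrt\epsilon$ for all $\epsilon>0$. This implies \eqref{tail}.
\end{proof}

\begin{proposition}\label{trace}
Let $g\in G$ with $\det(1-g)\neq0$. Then $\int P_2(x,gx)w_k(x)dx<\infty$. If moreover $\int|\zeta|\,d\nu(\zeta)<\infty$, then
\begin{equation}\label{tracetail}
\int_{|x|\geq L}P_2(x,gx)w_k(x)dx\leq C/L\qquad\text{for all }L>0 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{kernel}, Fubini's theorem and the scaling of the heat kernel,
\begin{align*}
I(\epsilon):=\int e^{-\epsilon|x|^2}P_2(x,gx)w_k(x)dx
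&=\int m(\xi)e^{-2|\xi|^2}\Gamma_\epsilon(\xi,g\xi)w_k(\xi)d\xi\\
&=\int m(\sqrt\epsilon\,\eta)e^{-2\epsilon|\eta|^2}d\theta(\eta).
\end{align*}
As $P_2\geq0$, letting $\epsilon\to0$ gives $I(0)=m(0)\theta(\R^N)<\infty$. From \eqref{nu} we have
\[
m(0)-e^{-2|\xi|^2}\operatorname{Re}m(\xi)\leq2\int\min(1,|\zeta|^2|\xi|^2)\,d\nu(\zeta)+2m(0)\min(1,|\xi|^2).
\]
Since $I(\epsilon)$ is real, \eqref{tail} yields $I(0)-I(\epsilon)\leq C\sqrt\epsilon\int(1+|\zeta|)\,d\nu$. Take $\epsilon=L^{-2}$.
\end{proof}

\section{Positive multipliers at infinity}

We begin with a passage to parabolic subgroups. It is an analytic counterpart of the restriction for rational Cherednik algebras in \cite{BE}.

Let $U$ be a subspace spanned by roots, possibly $U=\{0\}$. Let $w'$ and $D'$ be the weight and the operators on $\R^N$ belonging to $R\cap U$. Choose $v\in U^\perp$ with $\ip\alpha v\neq0$ for all $\alpha\in R\setminus U$, and put
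\[
J_L\phi(x)=\phi(x-Lv)\,\bigl(w'(x)/w_k(x)\bigr)^{1/2}.
\]
Then $J_L:L^2(w'dx)\to L^2$ is unitary. Both $J_L$ and its inverse preserve positivity.

\begin{lemma}\label{descent}
If $\varphi$ is the Fourier transform of a finite measure, then $J_L^{-1}\varphi(D)J_L\to\varphi(D')$ strongly as $L\to\infty$.
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty$ and large $L$ we have $J_L\phi\in C_c^\infty$, and direct differentiation gives
\[
(D_\zeta J_L\phi-J_LD'_\zeta\phi)(x)
=i\sum_{\alpha\in R_+\setminus U}k(\alpha)\ip\alpha\zeta\frac{(J_L\phi)(\sigma_\alpha x)}{\ip\alpha x}.
\]
The right side has norm $O(1/L)$. Thus the self-adjoint operators $J_L^{-1}D_\zeta J_L$ converge to $D'_\zeta$ on a core of the latter. This implies strong resolvent convergence, and hence $J_L^{-1}e^{iD_\zeta}J_L\to e^{iD'_\zeta}$ strongly. Integrate with respect to $\zeta$.
\end{proof}

Write $\zeta=\zeta'+\zeta''$ according to $U\oplus U^\perp$. For $p\in U^\perp$, let $\nu_p$ be the image of $e^{-|\zeta''-p|^2}d\nu(\zeta)$ under $\zeta\mapsto\zeta'$.

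\begin{corollary}\label{slices}
Each $\nu_p$ is the Fourier measure of a positive multiplier for the root system $R\cap U$ in $U$. If all $\nu_p$ are invariant under some $h\in O(U)$, then $\nu$ is invariant under $h\oplus\mathrm{id}$.
\end{corollary}

\begin{proof}
By the lemma, $m(D')=\int e^{iD'_\zeta}d\nu(\zeta)$ preserves positivity. Here $e^{iD'_\zeta}$ is the tensor product of the corresponding operator on $U$ with ordinary translation by $\zeta''$. Apply $m(D')$ to $\phi\otimes e^{-2|\cdot-p|^2}$ and pair with $\psi\otimes e^{-2|\cdot|^2}$, where $\phi,\psi\geq0$ are functions on $U$. The integration over $U^\perp$ produces a positive constant times $e^{-|\zeta''-p|^2}$. This proves the first assertion. The second holds because a finite complex measure on $U^\perp$ is determined by its convolution with a Gaussian.
\end{proof}

Next we rescale the kernel. For $g\in G$ and $L>0$ put
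\[
\kappa(x,y)=\sqrt{w_k(x)w_k(y)}\,P_1(x,y),\qquad f_g(X,u)=\kappa\bigl(LX,\,g(LX-u)\bigr).
\]
The dependence of $f_g$ on $L$ is suppressed. Let
\[
F(u)=(2\pi)^{-N}\int m(\xi)e^{-|\xi|^2}e^{i\ip\xi u}d\xi .
\]
By \eqref{kernel} we have $(T^x_\eta+T^y_\eta)P_1=0$. On $\Omega\times\Omega$ this is equivalent to
\begin{equation}\label{transport}
(\partial^x_\eta+\partial^y_\eta)\kappa(x,y)=\sum_{\alpha\in R_+}k(\alpha)\ip\alpha\eta
\Bigl(\frac{\kappa(\sigma_\alpha x,y)}{\ip\alpha x}+\frac{\kappa(x,\sigma_\alpha y)}{\ip\alpha y}\Bigr).
\end{equation}

\begin{lemma}\label{limit}
\begin{enumerate}
\item[\rm(1)] The functions $f_g$ are nonnegative and bounded uniformly in $L$.
\item[\rm(2)] $f_1(X,u)\to F(u)$ in the sense of distributions on $\Omega\times\R^N$.
\item[\rm(3)] For $\rho>0$ there is a constant $C_\rho$ such that for every compact $Q\subset\Omega$, all sufficiently large $L$ and all $|u|\leq\rho$,
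\[
\int_Qf_g(X,u)\,dX\leq C_\rho L^{-N}\int_{LQ}P_2(x,gx)w_k(x)dx .
\]
The constant $C_\rho$ does not depend on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{basic} and $w_k(x)\leq CW(x,1)$.

For (2), apply Lemma \ref{descent} with $U=\{0\}$, $v=X\in\Omega$ and $\varphi=me^{-|\xi|^2}$. For $\phi,\psi\in C_c^\infty$ it gives
\[
\iint f_1(X+x/L,\,x-y)\psi(x)\phi(y)\,dx\,dy\longrightarrow\iint F(x-y)\psi(x)\phi(y)\,dx\,dy .
\]
Integrate against $\Phi(X)$ with $\Phi\in C_c^\infty(\Omega)$. By (1), dominated convergence applies, and the shift $x/L$ can then be omitted. So we have convergence against all test functions $\Phi\otimes(\psi*\phi(-\cdot))$. These span a dense subspace of $L^1(\Omega\times\R^N)$, and (2) follows by (1).

Part (3) follows from \eqref{harnack} with $y'=gx$, since $w_k(LX-u)/w_k(LX)\to1$ uniformly for $X\in Q$ and $|u|\leq\rho$.
\end{proof}

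\begin{proposition}\label{invariant}
Every positive multiplier is $G$-invariant.
\end{proposition}

\begin{proof}
By Corollary \ref{slices} with $U=\R\alpha$, it suffices to treat $N=1$ and $G=\{1,\sigma\}$. Here \eqref{transport} becomes
\[
2L\,\partial_uf_\sigma+\partial_Xf_\sigma=k\Bigl(\frac{f_1(-X,-u)}X-\frac{f_1(X,u)}{X-u/L}\Bigr).
\]
Lemma \ref{limit}(3) and the first part of Proposition \ref{trace} show that $Lf_\sigma\to0$ in $L^1_{\rm loc}(\Omega\times\R)$. So the left side tends to zero as a distribution. The right side tends to $k(F(-u)-F(u))/X$. Hence $F$ is even, and so is $m$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{ranktwo}
Let $R$ be irreducible of rank two in $\R^2$. If $\int|\zeta|\,d\nu(\zeta)<\infty$, then $m$ is radial.
\end{proposition}

\begin{proof}
Since $m$ is $G$-invariant, $\kappa(\sigma_\alpha x,y)=\kappa(x,\sigma_\alpha y)$. Thus \eqref{transport} takes the form
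\begin{equation}\label{system}
\partial^u_{\eta-g^{-1}\eta}f_g=\frac1L\Bigl(-\partial^X_\eta f_g
+\sum_{\lambda\in R_+}k(\lambda)\ip\lambda\eta\,c_{\lambda,g}(X,u/L)\,f_{\sigma_\lambda g}\Bigr),
\end{equation}
where
\[
c_{\lambda,g}(X,s)=\frac1{\ip\lambda X}+\frac1{\ip\lambda{g(X-s)}}.
\]
This holds on any given compact subset of $\Omega\times\R^2$ once $L$ is large. Note that
\begin{equation}\label{small}
L\,c_{\lambda,\sigma_\lambda}(X,u/L)\longrightarrow-\frac{\ip\lambda u}{\ip\lambda X^2}\qquad\text{locally uniformly}.
\end{equation}

\emph{Step 1. Orders of magnitude.} Let $\delta=\prod_{\lambda\in R_+}\partial^u_\lambda$. For a family $h$ of distributions on $\Omega\times\R^2$ depending on $L$, write $h=O_*(L^{-j})$ if, for some $M$, the family $L^j\delta^Mh$ stays bounded on each test function as $L\to\infty$. Write $h\to_*h_0$ if $\delta^Mh\to\delta^Mh_0$ for some $M$.

The property $h=O_*(L^{-j})$ is preserved by differentiation and by multiplication with smooth functions of $X$. It is also preserved by multiplication with polynomials in $u$, because
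\[
\delta^{M+1}u_i=\bigl(u_i\delta+(M+1)[\delta,u_i]\bigr)\delta^M .
\]
Suppose that $h$ is uniformly bounded and $h=O_*(L^{-j})$. Expanding $c_{\lambda,g}(X,s)$ in $s$ up to order $j$, we obtain
\begin{equation}\label{rule}
c_{\lambda,g}(X,u/L)\,h=c_{\lambda,g}(X,0)\,h+O_*(L^{-j-1}).
\end{equation}

If $g\neq1$, we can choose $\eta$ such that $\eta-g^{-1}\eta$ is a root. Then \eqref{system} and Lemma \ref{limit}(1) give $f_g=O_*(L^{-1})$. Inserting this into \eqref{system}, and using \eqref{small} for the term with $\sigma_\lambda g=1$, we get $f_g=O_*(L^{-2})$ for all $g\neq1$. If $g\neq1$ is a rotation, every $\sigma_\lambda g$ is a reflection, and one more insertion gives $f_g=O_*(L^{-3})$.

\emph{Step 2. The leading terms.} For $\lambda\in R$ define $\delta_\lambda$ by $\delta=\delta_\lambda\partial^u_\lambda$, and put
\[
F_\lambda=-\delta_\lambda\bigl(\ip\lambda uF\bigr).
\]
Then $F_{-\lambda}=F_\lambda$. Take $g=\sigma_\lambda$ and $\eta=\lambda$ in \eqref{system}. By Step 1, \eqref{small} and Lemma \ref{limit}(2),
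\begin{equation}\label{second}
L^2\delta f_{\sigma_\lambda}\to_*\ k(\lambda)\frac{F_\lambda(u)}{\ip\lambda X^2}.
\end{equation}

As $R$ is irreducible, there are distinct $\alpha,\beta\in R_+$ with $\ip\alpha\beta\neq0$. From now on let $g=\sigma_\alpha\sigma_\beta$. This is a rotation different from $\pm1$. For $\lambda\in R$, let $\lambda^*$ be a root with $\sigma_{\lambda^*}=\sigma_\lambda g$. Combining \eqref{system}, \eqref{rule} and \eqref{second}, we find that
\begin{equation}\label{third}
L^3\delta\,\partial^u_{\eta-g^{-1}\eta}f_g\to_*\ Z_\eta,
\end{equation}
where
\[
Z_\eta(X,u)=\sum_{\lambda\in R_+}k(\lambda)k(\lambda^*)\ip\lambda\eta
\Bigl(\frac1{\ip\lambda X}+\frac1{\ip\lambda{gX}}\Bigr)\frac{F_{\lambda^*}(u)}{\ip{\lambda^*}X^2}.
\]
Each summand is independent of the signs of $\lambda$ and $\lambda^*$.

\emph{Step 3. There are no poles.} Fix an $M$ for which \eqref{third} holds for all $\eta$. For $\psi\in C_c^\infty(\R^2)$ consider the rational function
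\[
z(X)=\int\delta^MZ_\eta(X,u)\,\psi(u)\,du .
\]
Test \eqref{third} against $\Phi\otimes\psi$ with $\Phi\in C_c^\infty(\Omega\cap\{|X|>1\})$, and move all derivatives onto $\psi$. Since $f_g\geq0$, Lemma \ref{limit}(3) and \eqref{tracetail} give
\[
\Bigl|\int z(X)\Phi(X)\,dX\Bigr|\leq C_\psi\|\Phi\|_\infty ,
\]
with $C_\psi$ independent of the support of $\Phi$. So $z$ is integrable on $\{|X|>1\}$. In particular it has no pole along the wall $\alpha^\perp$.

\emph{Step 4. The residue.} Put $\beta'=\sigma_\alpha\beta$. Three summands of $Z_\eta$ can be singular along $\alpha^\perp$. They are distinct and belong to
\[
(\lambda,\lambda^*)=(\alpha,\beta),\qquad(g\alpha,\beta'),\qquad(\beta',\alpha).
\]
For the third one we have $\ip{\beta'}{gX}=-\ip\beta X$, and hence
\[
\frac1{\ip{\beta'}X}+\frac1{\ip{\beta'}{gX}}=\frac{\ip\alpha\beta\ip\alpha X}{\ip\beta X\ip{\beta'}X}.
\]
On $\alpha^\perp$ we have $\ip{\beta'}X=\ip\beta X$. So the restriction of $\ip\alpha XZ_\eta$ to this wall is
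\[
\frac{k(\alpha)k(\beta)}{\ip\beta X^2}
\Bigl(\ip\alpha\eta F_\beta+\ip{g\alpha}\eta F_{\beta'}+\ip\alpha\beta\ip{\beta'}\eta F_\alpha\Bigr).
\]
Now $\ip\alpha\beta\beta'=-\alpha-g\alpha$, and the vectors $\alpha$ and $g\alpha$ are linearly independent. Choose $\eta$ with $\ip\alpha\eta=1$ and $\ip{g\alpha}\eta=0$. Then Step 3 gives $\delta^M(F_\beta-F_\alpha)=0$. Writing $\delta=\delta'\partial^u_\alpha\partial^u_\beta$, this says
\[
\delta^M\delta'\bigl(\ip\beta u\partial_\alpha-\ip\alpha u\partial_\beta\bigr)F=0 .
\]
The vector field in brackets is a nonzero multiple of the angular derivative, which commutes with the Fourier transform. The symbol of $\delta^M\delta'$ has no zeros in $\Omega$. Hence the angular derivative of $me^{-|\xi|^2}$ vanishes in $\Omega$ in the sense of distributions. Since $m$ is continuous, it is radial.
\end{proof}

\section{The classification}

To apply Proposition \ref{ranktwo} to the measures $\nu_p$, we need their first moments to be finite. In higher rank the decay of $K$ helps. The following lemma uses the differential system for $K$ along rays, as in the work of R\"osler and de Jeu \cite{RdJ}; see also Langen \cite{L} for uniform bounds on $K$.

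\begin{lemma}\label{decay}
Let $n_i\geq3$, and let $U\subset V_i$ be a plane spanned by roots. Let $\eta\in V_i\cap U^\perp$ be orthogonal to no root in $R_i\setminus U$. Then
\[
|K(iz,\eta)|\leq C(1+|z_i|)^{-(n_i-2)k_i},\qquad z\in\R^N .
\]
\end{lemma}

\begin{proof}
We may assume that $R=R_i$ and $\R^N=V_i$. Put $b=(n_i-2)k_i$. For $|z|=1$, the bounded vector $y(t)=(K(itz,g\eta))_{g\in G}$ satisfies
\[
y'=(i\Lambda-A/t)\,y .
\]
Here $\Lambda$ is diagonal with entries $\ell_g(z)=\ip z{g\eta}$, and $(Ay)_g=\sum_{\alpha\in R_+}k(\alpha)(y_g-y_{\sigma_\alpha g})$. By compactness it suffices to prove $|y(t)|\leq Ct^{-b}$ for large $t$, uniformly for $z$ near a fixed unit vector $z^0$.

Let $A^0$ be the symmetric matrix obtained from $A$ by deleting the entries $(g,h)$ with $\ell_g(z^0)\neq\ell_h(z^0)$. The entry $(g,\sigma_\alpha g)$ is deleted exactly when $\ip\alpha{z^0}\ip\alpha{g\eta}\neq0$. The roots with $\ip\alpha{z^0}\neq0$ span a nonzero subspace which is stable under every reflection. By irreducibility they span $\R^N$. The roots orthogonal to $g\eta$ lie in the plane $gU$. So at least $n_i-2$ entries are deleted in each row, and diagonal dominance gives $A^0\geq b$.

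For $z$ near $z^0$, put $B_{gh}=A_{gh}/\bigl(i(\ell_h(z)-\ell_g(z))\bigr)$ at the deleted positions and $B_{gh}=0$ elsewhere. Then $B$ is uniformly bounded and $i[B,\Lambda]=A-A^0$. For large $t$, the vector $\tilde y=(1+B/t)y$ therefore satisfies
\[
\tilde y'=\bigl(i\Lambda-A^0/t+O(t^{-2})\bigr)\tilde y .
\]
It follows that $\frac d{dt}|\tilde y|^2\leq(-2b/t+Ct^{-2})|\tilde y|^2$, which proves the claim.
\end{proof}

\begin{theorem}\label{main}
Let $\mu$ be a finite positive measure on $\R^N$.
\begin{enumerate}
\item[\rm(1)] If $\mu$ is admissible, then it is $G$-invariant.
\item[\rm(2)] If $\mu$ satisfies {\rm(M)}, then it is admissible if and only if it is $k$-radial.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition \ref{invariant} and the injectivity of the transform. The admissibility of $k$-radial measures is R\"osler's theorem, recalled in Section 2. So let $\mu$ be admissible and satisfy (M), and let $\nu$ be given by \eqref{nu}. We show that $\nu$ is invariant under each $O(V_i)$, $i\geq1$. For $n_i=1$ this is part (1).

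Let $n_i\geq2$, and let $U\subset V_i$ be a plane spanned by two non-orthogonal roots. Then $R\cap U$ is irreducible of rank two. On the support of $\omega_z$ we have $|\zeta'|\leq|z_i|$. Hence
\[
\int|\zeta'|\,d\nu_p(\zeta')\leq\int|z_i|\,E(z)\,d\mu(z),\qquad E(z)=\int e^{-|\zeta''-p|^2}d\omega_z(\zeta)\leq1 .
\]
This is finite if (M) holds with $s=1$. Otherwise $0\leq s<1$ and $(n_i-2)k_i>1-s$, so $n_i\geq3$. Take a unit vector $\eta$ as in Lemma \ref{decay}. Since $|\zeta''-p|\geq|\ip{\zeta-p}\eta|$, Fourier inversion for the Gaussian and \eqref{laplace} give
\[
E(z)\leq C\int_\R e^{-t^2/4}|K(itz,\eta)|\,dt
\leq C\int_\R\frac{e^{-t^2/4}\,dt}{(1+|t||z_i|)^{(n_i-2)k_i}}\leq C|z_i|^{s-1}.
\]
In both cases every $\nu_p$ has a finite first moment. By Proposition \ref{ranktwo} and Corollary \ref{slices}, $\nu$ is invariant under $O(U)$.

Order the simple roots $\alpha_1,\dots,\alpha_{n_i}$ of $R_i$ so that each one after the first is non-orthogonal to an earlier one. Let $U_j$ be the span of the first $j$ of them, and let $\mathfrak h$ be the Lie algebra of the stabilizer of $\nu$ in $O(V_i)$. We have shown that $\mathfrak{so}(U_2)\subset\mathfrak h$. We have also shown that, for $2\leq j<n_i$, the algebra $\mathfrak h$ contains an element of $\mathfrak{so}(U_{j+1})$ outside $\mathfrak{so}(U_j)$. The quotient $\mathfrak{so}(U_{j+1})/\mathfrak{so}(U_j)\cong U_j$ is an irreducible real $\mathfrak{so}(U_j)$-module. By induction, $\mathfrak h=\mathfrak{so}(V_i)$. The stabilizer also contains reflections, so it equals $O(V_i)$.

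Thus $\widehat\mu$ is invariant under $O(V_1)\times\dots\times O(V_r)$. Averaging it in each variable $\xi_i$ with respect to $s_{i,|\xi_i|}$ gives
\[
\widehat\mu(\xi)=\int e^{i\ip{\xi_0}{y_0}}\prod_{i=1}^rj_{a_i-1}(|\xi_i||y_i|)\,d\mu(y).
\]
The right side is the transform of the $k$-radial measure $\int\delta_{y_0}\otimes s_{1,|y_1|}\otimes\dots\otimes s_{r,|y_r|}\,d\mu(y)$. By injectivity this measure is $\mu$.
\end{proof}

We record two consequences. The Dunkl convolution is defined by $\mathcal D_k(f*h)=\mathcal D_kf\cdot\mathcal D_kh$. For radial $f$ it satisfies Young's inequality with constant one \cite{TX}.

\begin{corollary}
Let $0\leq f\in L^1(w_k\,dx)$, and suppose that $fw_k\,dx$ satisfies {\rm(M)}. The inequality $\|f*h\|_1\leq\|f\|_1\|h\|_1$ holds for all $h\in L^1(w_k\,dx)\cap L^2$ if and only if $f$ is invariant under $O(V_1)\times\dots\times O(V_r)$.
\end{corollary}

\begin{proof}
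Suppose the inequality holds, and let $h\geq0$. Evaluating transforms at the origin gives $\int(f*h)w_k\,dx=\|f\|_1\|h\|_1$, which forces $f*h\geq0$. Now apply Lemma \ref{multiplier} and Theorem \ref{main}. Conversely, if $f$ has the stated invariance, the adjoint of the convolution operator is given by positive measures of mass $\|f\|_1$. The inequality follows by duality.
\end{proof}

Following \cite{RV}, a semigroup $(S_t)_{t\geq0}$ of Markov kernels is called $k$-invariant if $S_t(x,\cdot)$ is the translate by $x$ of $\mu_t=S_t(0,\cdot)$ in the sense of \eqref{adm}. We assume that $\mu_t\to\delta_0$ weakly as $t\to0$.

\begin{corollary}
Let $R$ be irreducible and span $\R^N$. Let $(S_t)$ be a $k$-invariant Markov semigroup whose measures $\mu_t$ satisfy {\rm(M)}; this is automatic if $N=1$ or $(N-2)\min k>1$. Then $\widehat\mu_t=e^{-t\Psi}$ with
\[
\Psi(\xi)=c|\xi|^2+\int_{(0,\infty)}\bigl(1-j_{a-1}(\rho|\xi|)\bigr)\,d\pi(\rho),
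\]
where $c\geq0$ and $\pi$ is a positive measure with $\int\min(1,\rho^2)\,d\pi<\infty$. Every such $\Psi$ defines a $k$-invariant Markov semigroup.
\end{corollary}

\begin{proof}
By Theorem \ref{main} the $\mu_t$ are $k$-radial. Their images under $x\mapsto|x|$ then form a convolution semigroup for the Bessel convolution of index $a-1$. These semigroups are described by Kingman's L\'evy--Khintchine formula \cite{K}, which is the stated formula. The converse is the construction of radial semigroups in \cite{R3}.
\end{proof}

The case $\pi=0$, $c=1$ is the heat semigroup of \cite{R1}.

\section{Non-radial examples in rank two}

\begin{theorem}\label{example}
Let $R$ be irreducible of rank two in $\R^2$, with any $k>0$. There is an admissible probability measure $\mu$ which is not $k$-radial and satisfies $\mu\{|x|>L\}=O(1/L)$. In particular, it has finite moments of all orders $s<1$.
\end{theorem}

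\begin{proof}
Let $h\neq0$ be smooth, real, radial and supported in the unit ball. Put
\[
\varphi(\xi)=\mathcal D_kh(\xi)\prod_{\alpha\in R_+}\ip\alpha\xi^2 .
\]
This Schwartz function is real, even and $G$-invariant. It is not radial, since it vanishes on the walls but not identically. It is the transform of a smooth function supported in the unit ball. By the support theorem \cite[Theorem 1.7]{DH1}, the real kernel $P[\varphi](x,y)$ therefore vanishes unless
\begin{equation}\label{support}
|x-gy|\leq1\quad\text{for some }g\in G .
\end{equation}
We compare it with the Poisson kernel
\[
P[e^{-|\xi|}](x,y)=\frac1{\sqrt{4\pi}}\int_0^\infty\Gamma_t(x,y)e^{-1/4t}t^{-3/2}dt .
\]
Let $\Sigma$ consist of the identity and the reflections of $G$, and put $\rho=1+\min_{\sigma\in\Sigma}|x-\sigma y|$.

\emph{An upper bound.} For $\chi\in\mathcal S$ put $\chi_\alpha(\xi)=(\chi(\xi)-\chi(\sigma_\alpha\xi))/\ip\alpha\xi$, which again lies in $\mathcal S$. Integration by parts in \eqref{kernel} gives the identity of Dziuba\'nski and Hejna \cite[Proposition 3.3]{DH4}:
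\begin{equation}\label{commutator}
\ip\eta{x-y}P[\chi](x,y)=iP[\partial_\eta\chi](x,y)
+i\sum_{\alpha\in R_+}k(\alpha)\ip\alpha\eta P[\chi_\alpha](x,\sigma_\alpha y).
\end{equation}
Let $V=(W(x,1)W(y,1))^{1/2}$, which is $G$-invariant in each variable. By \eqref{basic} and \eqref{commutator}, $|P[\chi](x,y)|\leq C_\chi V^{-1}(1+|x-y|)^{-1}$ for every $\chi\in\mathcal S$. Hence $|P[\chi](x,\sigma y)|\leq C_\chi(V\rho)^{-1}$ for all $\sigma\in\Sigma$. Inserting this into \eqref{commutator} gives
\[
|P[\chi](x,y)|\leq C_\chi(V\rho)^{-1}(1+|x-y|)^{-1}.
\]
For $\chi=\varphi$ the sum in \eqref{commutator} is absent, so we gain one more factor $(1+|x-y|)^{-1}$. Under \eqref{support} we have $V\asymp W(x,1)$. Thus
\begin{equation}\label{upper}
|P[\varphi](x,y)|\leq\frac C{\rho\,(1+|x-y|)^2\,W(x,1)}.
\end{equation}

\emph{A lower bound.} Applying $T_\eta^x\Gamma_t=\ip\eta{y-x}\Gamma_t/2t$ twice and using the heat equation gives, as in \cite{DH2},
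\[
t\,\partial_t\Gamma_t(x,y)=\Bigl(\frac{|x-y|^2}{4t}-\frac N2\Bigr)\Gamma_t(x,y)-\sum_{\alpha\in R_+}k(\alpha)\Gamma_t(x,\sigma_\alpha y).
\]
By \eqref{heat} the left side is at least $-a\Gamma_t(x,y)$. Therefore (compare \cite{DH3})
\[
\sum_{\alpha\in R_+}k(\alpha)\Gamma_t(x,\sigma_\alpha y)\leq\Bigl(\gamma+\frac{|x-y|^2}{4t}\Bigr)\Gamma_t(x,y).
\]
Let $\rho^2\leq t\leq2\rho^2$. Then $|x-\sigma y|\leq\sqrt t$ for some $\sigma\in\Sigma$. Using \eqref{gauss} and $\rho\leq1+|x-y|$, we get $\Gamma_t(x,y)\geq c\rho^2(1+|x-y|)^{-2}/W(x,\rho)$. Integration over these $t$ yields
\begin{equation}\label{lower}
P[e^{-|\xi|}](x,y)\geq\frac{c\,\rho}{(1+|x-y|)^2\,W(x,\rho)}.
\end{equation}

\emph{Conclusion.} Assume \eqref{support}. If $g\in\Sigma$, then $\rho\leq2$. Otherwise $g$ is a rotation, so $\sigma_\alpha g\in\Sigma$ for every root $\alpha$, and
\[
\rho\leq1+|\sigma_\alpha x-gy|\leq2+\sqrt2\,|\ip\alpha x| .
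\]
In both cases \eqref{gauss} gives $W(x,\rho)\leq C\rho^2W(x,1)$. Comparing \eqref{upper} with \eqref{lower}, we see that $|P[\varphi]|\leq CP[e^{-|\xi|}]$ everywhere.

For small $\epsilon>0$ the multiplier $m=e^{-|\xi|}+\epsilon\varphi$ thus has a nonnegative kernel. By Lemma \ref{multiplier} it is the transform of an admissible measure $\mu$. This measure has mass $m(0)=1$, and it is not $k$-radial because $m$ is not radial. Outside the unit ball its density with respect to $w_k(y)dy$ is $P[e^{-|\xi|}](0,y)=c(1+|y|^2)^{-\gamma-3/2}$. This gives the tail estimate.
\end{proof}

Taking the product of this measure with a point mass at the origin, and combining with Theorem \ref{main}, we obtain the following statement without moment assumptions.

\begin{corollary}
Suppose that $(n_i-2)k_i>1$ for every component of rank $n_i\geq3$, as is the case when $k>1$. Then the admissible measures are exactly the $k$-radial ones if and only if $R$ has no irreducible component of rank two.
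\end{corollary}

\end{document}
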